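\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[H\"older estimates for Salem type flows]{A short proof of the
H\"older estimate for spectral measures of Salem type substitution flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the self-similar suspension flow over a primitive substitution
whose dominant eigenvalue is a Salem number $\alpha$. Marshall-Maldonado
proved that its correlation measures satisfy a H\"older bound at each nonzero
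$\omega\in\Q(\alpha)$, with an exponent controlled by $\abs{\omega}$, the real
conjugate of $\omega$ and the denominator of $\omega$. We give a short,
self-contained proof in which the pigeonhole principle takes the place of
equidistribution and trigonometric approximation. It yields a stronger
statement: the exponent is controlled by the largest modulus of a conjugate of
$\omega$ under the non-real embeddings of $\Q(\alpha)$, whatever the
denominator.
\end{abstract}
\maketitle

\section{Introduction}

The spectrum of a self-similar substitution flow reflects the arithmetic of the
Perron--Frobenius eigenvalue $\alpha$ of the substitution. If $\alpha$ is a
Pisot number, the flow has nontrivial eigenvalues. If $\alpha$ has another
conjugate outside the closed unit disk, Bufetov and Solomyak \cite{BS} proved
that the spectral measures have a log-H\"older modulus of continuity. Salem
numbers form the boundary between these two cases.

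For Salem type substitutions, Marshall-Maldonado \cite{M} obtained H\"older
bounds at the points of $\Q(\alpha)$. His proof extends work of Akiyama and
Tanigawa \cite{AT}. It expresses the limiting distribution of $\eta\alpha^n$
modulo one, for $\eta\in\Q(\alpha)$, by integrals over a torus. These are
estimated in four separate cases, using Selberg polynomials, Bessel functions
and an inequality of Garsia. A variant of the method was applied to
substitution $\Z$-actions in \cite{BMS}. Bounds that are uniform in the
spectral parameter are studied in \cite{BMS,MS}, where it is shown that in
general they cannot be of H\"older type.

Our purpose is to give an elementary proof of the two main theorems of
\cite{M}. Throughout, $\zeta$ is a primitive aperiodic substitution on an
alphabet $\A$, and its Perron--Frobenius eigenvalue $\alpha$ is a Salem number
of degree $d$. We write $\nu_a$, $a\in\A$, for the correlation measures of the
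self-similar suspension flow (see Section~\ref{sec:background}), and $\sigma_0$
for the embedding of $\Q(\alpha)$ with $\sigma_0(\alpha)=\alpha^{-1}$. The
\emph{denominator} of $\eta\in\Q(\alpha)$ is the least integer $L\ge1$ with
$L\eta\in\Z[\alpha]$.

\begin{theorem}[{\cite[Theorem 1.1]{M}}]\label{thm1}
Given $A,B,C>1$, there is $\gamma=\gamma(A,B,C)>0$ with the following property.
If $\omega\in\Q(\alpha)$ has denominator $L\le A$, and
$B^{-1}\le\abs{\omega}\le B$ and $\abs{\sigma_0(\omega)}\le C$, then for some
$r_0=r_0(\omega)>0$,
\begin{equation}\label{holder}
\nu_a([\omega-r,\omega+r])\le r^{\gamma}
\qquad\text{for all } 0<r<r_0,\ a\in\A.
\end{equation}
One can take $\gamma=c_0\,(A^dBC)^{-2/(d-2)}$, with $c_0=c_0(\zeta)>0$.
\end{theorem}

(In \cite{M} the right side of \eqref{holder} carries a constant $c(\zeta)$;
here it is $1$.) The second theorem drops $B$ and $C$ in exchange for a
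congruence condition. It involves the length $\kappa\in\Z[\alpha]$ of a return
word, which is fixed in Section~\ref{sec:subst}.

\begin{theorem}[{\cite[Theorem 1.2]{M}}]\label{thm2}
Let $A>1$ and $\omega\in\Q(\alpha)$. Suppose that $\kappa\omega$ has denominator
$L\le A$ and that $\Tr(L\kappa\omega\alpha^n)\not\equiv0\pmod L$ for some
$n\in\{0,\dots,d-1\}$. Then \eqref{holder} holds for some $r_0(\omega)>0$, with
$\gamma=c_2A^{-2}$ and $c_2=c_2(\zeta)>0$.
\end{theorem}

We deduce Theorem~\ref{thm1} from a bound in which the denominator does not
appear. Let $\Sigma$ be the set of the $d-2$ embeddings
$\sigma\colon\Q(\alpha)\to\C$ with $\abs{\sigma(\alpha)}=1$, and put
\[
H(\eta)=\max_{\sigma\in\Sigma}\abs{\sigma(\eta)}.
\]

\begin{theorem}\label{thm3}
There is $c_0=c_0(\zeta)>0$ such that, for every nonzero $\omega\in\Q(\alpha)$,
the estimate \eqref{holder} holds for some $r_0(\omega)>0$, with
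$\gamma=c_0\min\{1,H(\omega)\}^2$.
\end{theorem}

For example, the single exponent $c_0$ serves for all rational $\omega$ with
$\abs{\omega}\ge1$.

Behind these theorems is one Diophantine inequality. Write $\norm{t}$ for the
distance from $t\in\R$ to $\Z$, and set
\[
\rho(\eta)=\liminf_{N\to\infty}\frac1N\sum_{n=0}^{N-1}\norm{\eta\alpha^n}^2 .
\]

\begin{theorem}\label{thm4}
Every nonzero $\eta\in\Q(\alpha)$ satisfies
$\rho(\eta)\ge(8d)^{-2}\min\{1,H(\eta)\}^2$.
\end{theorem}

To prove it we compare $\eta$ with $(\alpha^q-1)\eta$ for a well-chosen $q$.
The ingredients are familiar. The use of the trace, and of multipliers whose
conjugates are small, goes back to Pisot and Salem \cite[Chapter III]{S}.
Comparing a sequence with its shift is van der Corput's device. Multipliers
$1-\alpha^{-q}$ that shrink the non-real conjugates are used by Cheng, Fang, Ma
and Zhang \cite[Section 4]{CFMZ} for the opposite purpose, to construct large
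Fourier coefficients of Bernoulli convolutions. What we add is the observation
that $q$ can be chosen to clear the denominator and, at the same time, to give
$H$ a prescribed size up to a factor of two. After that, no information on the
limiting distribution is needed. In particular we neither use nor reprove the
auxiliary results of \cite{M}, such as its frequency estimate or its bound on
$r_0$ in degree four.

Section~\ref{sec:background} fixes notation and states the link, due to Bufetov
and Solomyak, between $\rho$ and the spectral measures.
Section~\ref{sec:outline} explains the idea, and Section~\ref{sec:proof} proves
the four theorems. For completeness, the Appendix contains a proof of the
Bufetov--Solomyak estimate.

\section{Background}\label{sec:background}

\subsection{Substitutions and their suspension flows}\label{sec:subst}
We refer to \cite{Q} for the basic theory. A substitution $\zeta$ assigns a
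nonempty word to each letter of $\A$, and acts on words by concatenation. The
entry $M_\zeta(a,b)$ of its matrix counts the letters $a$ in $\zeta(b)$, and
$\zeta$ is \emph{primitive} if a power of $M_\zeta$ is positive. The subshift
$\X_\zeta\subset\A^\Z$, with left shift $T$, consists of the sequences all of
whose finite subwords occur in words $\zeta^j(b)$.

As in \cite{M}, we fix a positive left Perron--Frobenius eigenvector
$\vec p=(p_b)_{b\in\A}$ of $M_\zeta$ with entries in $\Z[\alpha]$. Constants
depending on $\zeta$ may depend on this choice and on the word $v$ below. The
\emph{length} of a word $w=w_1\dots w_j$ is $\ell(w)=p_{w_1}+\dots+p_{w_j}$, so
that
\[
\ell(\zeta(w))=\alpha\,\ell(w).
\]
Fix any \emph{return word}, that is, a nonempty word $v=v_1\dots v_j$ such that
$vv_1$ occurs in a sequence of $\X_\zeta$. Put $\kappa=\ell(v)$, a positive
element of $\Z[\alpha]$.

The \emph{self-similar suspension flow} $(h_t)_{t\in\R}$ acts on
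\[
\X^{\vec p}_\zeta=\{(x,s): x\in\X_\zeta,\ 0\le s<p_{x_0}\}
\]
by increasing $s$ at unit speed, with $(x,p_{x_0})$ identified with $(Tx,0)$.
It has a unique invariant probability measure $\mu$.

\subsection{Spectral measures}
Let $f_a$ be the indicator function of $\{(x,s):x_0=a\}$. The
\emph{correlation measure} $\nu_a$ is the positive measure on $\R$, of mass at
most $1$, defined by
\[
\int_\R e^{2\pi i tu}\,d\nu_a(u)=\langle f_a\circ h_t,f_a\rangle_{L^2(\mu)},
\qquad t\in\R.
\]
The next statement follows from \cite[Lemma 4.3 and Proposition 4.4]{BS}, which
are also the starting point of \cite{M}. It is proved in the Appendix.

\begin{prop}\label{reduction}
There is $c_1=c_1(\zeta)>0$ such that, for every $\omega\in\R$, the estimate
\eqref{holder} holds with $\gamma=c_1\rho(\kappa\omega)$ and some
$r_0(\omega)\in(0,1)$.
\end{prop}

\subsection{Salem numbers}
A \emph{Salem number} is a real algebraic integer $\alpha>1$ whose other
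conjugates have modulus at most $1$, with equality for at least one. Its
conjugates are then $\alpha$, $\alpha^{-1}$ and $d-2\ge2$ distinct points of the
unit circle \cite[Chapter III]{S}. In particular $\alpha$ is a unit of
$\Z[\alpha]$, and $H(\alpha\eta)=H(\eta)$. No $\sigma(\alpha)$ is a root of
unity, since $\sigma$ is injective and $\alpha>1$.

For $\eta\in\Q(\alpha)$, the trace of $\eta\alpha^n$ is the sum of its images
under the $d$ embeddings:
\begin{equation}\label{trace}
\Tr(\eta\alpha^n)=\eta\alpha^n+\sigma_0(\eta)\alpha^{-n}+u_n(\eta),
\qquad
u_n(\eta)=\sum_{\sigma\in\Sigma}\sigma(\eta)\sigma(\alpha)^n .
\end{equation}
Here $u_n(\eta)$ is real and $\abs{u_n(\eta)}\le dH(\eta)$. The trace and the
norm of an element of $\Z[\alpha]$ are rational integers.

\section{Outline of the proof}\label{sec:outline}

If $\xi\in\Z[\alpha]$, then by \eqref{trace} the number $\xi\alpha^n$ is
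congruent to $-u_n(\xi)+o(1)$ modulo one. If moreover $H(\xi)$ is small, then
$u_n(\xi)$ never leaves $[-1/2,1/2]$. Reduction modulo one then has no effect,
and $\rho(\xi)$ is just the mean square of a trigonometric sum.

A general $\eta$ has a denominator and may have large conjugates. Both
obstacles disappear when we pass to $\xi=(\alpha^q-1)\eta$ for a suitable $q$.
This costs only a factor $4$ in $\rho$, however large $q$ is, because
$\xi\alpha^n$ is the difference of two terms of the sequence $(\eta\alpha^n)$.
This gives Theorem~\ref{thm4}. Finally, under the hypotheses of
Theorem~\ref{thm1}, $H(\omega)$ cannot be small, because the norm of $L\omega$
is a nonzero integer.

\section{Proof of the theorems}\label{sec:proof}

\subsection{Preliminary results}

\begin{lemma}\label{small}
If $\xi\in\Z[\alpha]$ and $H(\xi)\le1/(2d)$, then $\rho(\xi)\ge H(\xi)^2$.
\end{lemma}

\begin{proof}
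We have $\Tr(\xi\alpha^n)\in\Z$ and $\abs{u_n(\xi)}\le1/2$, so \eqref{trace}
gives $\norm{\xi\alpha^n}=\abs{u_n(\xi)}+o(1)$. Expand $\abs{u_n(\xi)}^2$. The
numbers $\sigma(\alpha)$, $\sigma\in\Sigma$, are distinct and of modulus one,
so the cross terms are geometric progressions with bounded partial sums. Hence
$\rho(\xi)=\sum_{\sigma\in\Sigma}\abs{\sigma(\xi)}^2\ge H(\xi)^2$.
\end{proof}

\begin{lemma}\label{shift}
Let $\eta\in\Q(\alpha)$ and $0<\delta\le H(\eta)$. There is $q\ge1$ such that
$\xi_q=(\alpha^q-1)\eta$ lies in $\Z[\alpha]$ and $\delta\le H(\xi_q)<2\delta$.
\end{lemma}

\begin{proof}
The numbers $\eta\alpha^n$ fall into finitely many classes modulo $\Z[\alpha]$,
and the vectors $(\sigma(\eta\alpha^n))_{\sigma\in\Sigma}$ are bounded. By the
pigeonhole principle, some difference
$\eta\alpha^{n+q}-\eta\alpha^n=\alpha^n\xi_q$, with $q\ge1$, lies in
$\Z[\alpha]$ and has $H<\delta$. Dividing by the unit $\alpha^n$, we get
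$\xi_q\in\Z[\alpha]$ and $H(\xi_q)<\delta$.

Now double $q$ repeatedly. Since $\xi_{2q}=(\alpha^q+1)\xi_q$, each step stays
in $\Z[\alpha]$ and at most doubles $H$. It therefore suffices to stop the
first time that $H\ge\delta$. To see that this happens, take $\sigma\in\Sigma$
with $\abs{\sigma(\eta)}=H(\eta)$. Squaring doubles the argument of
$z=\sigma(\alpha)^q\ne1$, so some $z^{2^j}$ lies in the closed left half-plane.
Then $H(\xi_{2^jq})\ge\abs{z^{2^j}-1}\,H(\eta)\ge\delta$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm4}]
Apply Lemma~\ref{shift} with $\delta=\min\{1,H(\eta)\}/(4d)$. The resulting
$\xi_q$ has $H(\xi_q)<1/(2d)$, so $\rho(\xi_q)\ge\delta^2$ by
Lemma~\ref{small}. On the other hand,
\[
\norm{\xi_q\alpha^n}^2\le2\norm{\eta\alpha^{n+q}}^2+2\norm{\eta\alpha^n}^2 .
\]
Average over $n<N$. Shifting the index by $q$ changes an average by $O(q/N)$,
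so $\rho(\xi_q)\le4\rho(\eta)$. Thus $\rho(\eta)\ge\delta^2/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Let $\kappa_*>0$ be the minimum of $1$ and the numbers $\abs{\sigma(\kappa)}$,
$\sigma\in\Sigma$. Then $H(\kappa\omega)\ge\kappa_*H(\omega)$.
Theorem~\ref{thm4} and Proposition~\ref{reduction} give the claim with
$c_0=c_1\kappa_*^2(8d)^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
The norm of $L\omega$ is a nonzero integer, so
\[
1\le L^d\,\abs{\omega}\,\abs{\sigma_0(\omega)}
\prod_{\sigma\in\Sigma}\abs{\sigma(\omega)}
\le A^dBC\,H(\omega)^{d-2}.
\]
Hence $\min\{1,H(\omega)\}\ge(A^dBC)^{-1/(d-2)}$, and Theorem~\ref{thm3}
applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Put $\eta=\kappa\omega$. By Proposition~\ref{reduction}, it is enough to show
that $\rho(\eta)\ge(16d^2L)^{-2}$. If $H(\eta)\ge1/(2dL)$, this follows from
Theorem~\ref{thm4}.

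Otherwise $\abs{u_n(\eta)}\le1/(2L)$ for all $n$. The numbers
$t_n=\Tr(\eta\alpha^n)$ lie in $L^{-1}\Z$, and by hypothesis they are not all
integers. Any $d$ consecutive powers of the unit $\alpha$ form a $\Z$-basis of
$\Z[\alpha]$, so among any $d$ consecutive $t_n$ there is a non-integer. For
such $n$ we have $\norm{t_n}\ge1/L$, and \eqref{trace} gives
$\norm{\eta\alpha^n}\ge1/(2L)-o(1)$. Therefore
$\rho(\eta)\ge1/(4dL^2)\ge(16d^2L)^{-2}$.
\end{proof}

\section{Appendix}

Here we prove Proposition~\ref{reduction}. The cancellation in Step 1 is that
of \cite[Proposition 3.5]{BS}, and the kernel estimate in Step 3 is due to Hof
\cite{H}. In Step 2 we use blocks of a single level, in place of the
prefix-suffix decomposition used in \cite{BS}.

Fix $a\in\A$ and $\omega\in\R$, and write $p_*=\max_bp_b$ and
$\rho=\rho(\kappa\omega)$. Since $\nu_a(\R)\le1$, we may assume that $\rho>0$.

\smallskip
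\emph{Step 1: blocks.}
A word $w$ tiles $[0,\ell(w))$ by consecutive intervals of lengths
$p_{w_1},p_{w_2},\dots$. Let $\Phi(w)$ be the integral of $e^{-2\pi i\omega t}$
over the tiles labelled $a$. Then
\begin{equation}\label{concat}
\abs{\Phi(w)}\le\ell(w),\qquad
\Phi(ww')=\Phi(w)+e^{-2\pi i\omega\ell(w)}\Phi(w').
\end{equation}
Call the words $\zeta^n(b)$, $b\in\A$, the \emph{$n$-blocks}, and put
\[
m_n=\max_{b\in\A}\frac{\abs{\Phi(\zeta^n(b))}}{\ell(\zeta^n(b))}.
\]
An $(n+1)$-block is a concatenation of $n$-blocks, so \eqref{concat} gives
$1\ge m_0\ge m_1\ge\cdots$.

By primitivity there is $k\ge1$ such that $vv_1$ occurs in $\zeta^k(b)$ for
every $b$. Thus, among the $n$-blocks that make up $\zeta^{n+k}(b)$, there are
two copies of $\zeta^n(v_1)$ whose starting points are
$\ell(\zeta^n(v))=\kappa\alpha^n$ apart. For these two we use
$\abs{1+e^{2\pi it}}=2\cos(\pi\norm{t})\le2-\norm{t}^2$, and for the others the
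triangle inequality. This gives
\[
\abs{\Phi(\zeta^{n+k}(b))}\le
m_n\alpha^n\bigl(\alpha^kp_b-p_{v_1}\norm{\kappa\omega\alpha^n}^2\bigr).
\]
With $\lambda=p_{v_1}/(\alpha^kp_*)$, it follows that
$m_{n+k}\le m_n\exp(-\lambda\norm{\kappa\omega\alpha^n}^2)$. Some residue class
modulo $k$ carries at least $1/k$ of the sum
$\sum_{n<N}\norm{\kappa\omega\alpha^n}^2$. Iterating along that class, and using
that $m_n$ is nonincreasing, we obtain
\begin{equation}\label{decay}
m_{N+k}\le\exp\Bigl(-\frac{\lambda}{k}
\sum_{n=0}^{N-1}\norm{\kappa\omega\alpha^n}^2\Bigr).
\end{equation}

\smallskip
\emph{Step 2: orbits.}
For $y\in\X^{\vec p}_\zeta$ and $R>0$, let
$S_R(y)=\int_0^Re^{-2\pi i\omega t}f_a(h_ty)\,dt$. The tiles crossed by $h_ty$,
$0\le t\le R$, spell a subword of some $\zeta^j(b)$. Given $n$, we may take
$j\ge n$, because $b$ occurs in $\zeta^i(b)$ for all large $i$. So $[0,R]$
splits into complete $n$-blocks and at most two further pieces, each of length
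at most $p_*\alpha^n$. Hence, for every $y$ and $n$,
\begin{equation}\label{orbit}
\abs{S_R(y)}\le m_nR+2p_*\alpha^n .
\end{equation}

\smallskip
\emph{Step 3: the spectral measure.}
Let $0<r<1$ and $R=1/(2r)$. By Fubini's theorem and the definition of $\nu_a$,
\[
\int\abs{S_R}^2\,d\mu
=\int_\R\Bigl(\frac{\sin\pi R(u-\omega)}{\pi(u-\omega)}\Bigr)^2d\nu_a(u)
\ge\Bigl(\frac{2R}{\pi}\Bigr)^2\nu_a([\omega-r,\omega+r]).
\]
Combined with \eqref{orbit}, this yields
\[
\nu_a([\omega-r,\omega+r])\le
\frac{\pi^2}{4}\bigl(m_n+4p_*\alpha^nr\bigr)^2 .
\]
Take $n=\lfloor\frac12\log_\alpha(1/r)\rfloor$. Then $\alpha^nr\le r^{1/2}$,
and \eqref{decay} gives $m_n^2\le r^{\lambda\rho/(k\log\alpha)-o(1)}$ as
$r\to0$, uniformly in $a$. Set $c_1=\min\{1,\lambda/(2k\log\alpha)\}$. Since
$0<\rho\le1/4$, the number $c_1\rho$ is strictly smaller than both
$\lambda\rho/(k\log\alpha)$ and $1$. Therefore
$\nu_a([\omega-r,\omega+r])\le r^{c_1\rho}$ for all sufficiently small $r$.
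\qed

\end{document}
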